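\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nume}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[Graphs perturbed by a random regular graph]{A short proof of pancyclicity for graphs perturbed by a random regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espuny D\'iaz and Gir\~ao proved that adding a random perfect matching to an $n$-vertex graph with minimum degree at least $(1+\epsilon)(\sqrt2-1)n$ a.a.s.\ makes it pancyclic.
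We give a short proof of this theorem which relies on no external result other than Azuma's inequality.
It shows that minimum degree $(\sqrt2-1)n+\omega(\sqrt n)$ suffices, and this error term is best possible.
A second short argument proves their other two theorems, on random $2$-factors and on graphs with an almost perfect matching, for all minimum degrees $\omega(\sqrt{n\log n})$.
\end{abstract}

\maketitle

\section{Introduction}

Hamilton cycles are a standard test case in both extremal and probabilistic graph theory.
On the extremal side, Dirac~\cite{Dirac} showed that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\geq3$ vertices.
On the probabilistic side, P\'osa~\cite{Posa} showed that the binomial random graph $G_{n,p}$ is asymptotically almost surely (a.a.s.)\ Hamiltonian once $p\geq C\log n/n$.
Robinson and Wormald~\cite{RW} reached the same conclusion for the uniformly random $d$-regular graph $G_{n,d}$, for each fixed $d\geq3$.

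The theory of \emph{randomly perturbed graphs} combines weak forms of the two hypotheses: a given graph~$H$ of moderate minimum degree is joined by a sparse random graph on the same vertices.
It began with Bohman, Frieze and Martin~\cite{BFM}, who proved that $H\cup G_{n,C/n}$ is a.a.s.\ Hamiltonian if $\delta(H)\geq\alpha n$ and $C$ is large in terms of the constant $\alpha>0$.
Krivelevich, Kwan and Sudakov~\cite{KKS} later obtained \emph{pancyclicity}, meaning that every length from $3$ to $n$ is the length of a cycle.

Espuny D\'iaz and Gir\~ao~\cite{EG} took the random graph to be $G_{n,1}$ or $G_{n,2}$.
For the random perfect matching $G_{n,1}$ they proved that, for each fixed $\epsilon>0$, minimum degree $(1+\epsilon)(\sqrt2-1)n$ a.a.s.\ gives pancyclicity, and that $\sqrt2-1$ cannot be lowered.
Our main purpose is to give a simple proof of their theorem.
We obtain it in the following stronger form.

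\begin{theorem}\label{thm:matching}
Let $H$ be an $n$-vertex graph with $\delta(H)\geq(\sqrt2-1)n+\omega(\sqrt n)$.
Then $H\cup G_{n,1}$ is a.a.s.\ pancyclic.
\end{theorem}

We know of two earlier proofs, both for minimum degree $(1+\epsilon)(\sqrt2-1)n$.
The original one partitions $H$ according to a maximum matching, builds an absorbing path, and transforms a system of paths and cycles in six stages.
A much shorter one is contained in the work of Mao, Yuan and Zhou~\cite{MYZ} on random $F$-factors.
They observed that, above the threshold, the independence number of the perturbed graph drops below its minimum degree.
To find long cycles, they order the vertices at random, estimate the minimum degree, independence number and connectivity of each long initial segment, and invoke a Hamiltonicity criterion of Faudree, Faudree, Gould, Jacobson and Magnant~\cite{FFGJM} (see also Nash-Williams~\cite{NW} and Fraisse~\cite{Fraisse}).
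Short cycles come from a separate probabilistic argument.

We keep the observation of~\cite{MYZ} about the independence number, and replace the remaining steps by a single application of an elementary deterministic statement, Lemma~\ref{lem:pancyclic}, which produces all cycle lengths.
The idea is to set aside a few matching edges to serve as connectors, and then grow a path greedily.
Either some vertex can be inserted into the path, or the unused vertices span a long path, which we attach at the cost of one connector.
The second case is rare, so connectors remain to close any subpath into a cycle.
No Hamiltonicity criterion, connectivity estimate or absorbing structure is needed.
The individual moves are known: the insertion is the exchange used by Chv\'atal and Erd\H{o}s~\cite{CE}, the connectors form a reservoir in the sense of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and subpaths are closed by a random edge in~\cite{EG} too.

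The two other theorems of~\cite{EG} are the two parts of the next statement in the range $\alpha=\omega((\log n/n)^{1/4})$.
We give a short proof of these as well, in a wider range.

\begin{theorem}\label{thm:2factor}
Let $\alpha=\omega((\log n/n)^{1/2})$, and let $H$ be an $n$-vertex graph with $\delta(H)\geq\alpha n$.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item\label{it:two} The graph $H\cup G_{n,2}$ is a.a.s.\ pancyclic.
\item\label{it:one} If some matching of $H$ covers $n-o(\alpha^2n)$ vertices, then $H\cup G_{n,1}$ is a.a.s.\ pancyclic.
\end{enumerate}
\end{theorem}

Dragani\'c and Keevash~\cite{DK} showed that the minimum degree needed for Hamiltonicity of $H\cup G_{n,2}$ is $(1+o(1))\sqrt{n\log n/2}$, so the range in~\ref{it:two} is optimal up to the factor $\omega(1)$.
Like them, we perform rotations along a random ordering of the vertices.

Section~\ref{sect:prelim} fixes notation and recalls a concentration inequality.
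Section~\ref{sect:aux} derives the two properties of $G_{n,1}$ that we need, and Section~\ref{sect:matching} completes the proof of Theorem~\ref{thm:matching}.
Theorem~\ref{thm:2factor} is proved independently in Section~\ref{sect:2factor}.
In Section~\ref{sect:concl} we discuss sharpness and extensions.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

The graph $H$ and the random graphs have vertex set $[n]=\{1,\ldots,n\}$, and $n$ is even whenever $G_{n,1}$ appears.
In asymptotic arguments we assume that $n$ is large.
For a graph $\Gamma$, we write $\delta(\Gamma)$ for its minimum degree, $\ind(\Gamma)$ for its independence number, $N_\Gamma(x)$ for the neighbourhood of~$x$, and $e_\Gamma(A)$ for the number of edges inside a set~$A$.
The number of vertices of a path $P$ is $|P|$, and a single vertex counts as a path.
`Disjoint' always means vertex-disjoint.

Given vertices $x$ and $y$ of $\Gamma$, possibly equal, an \emph{$(x,y)$-link} is an edge $zz'$ of $\Gamma$ with $z\in N_\Gamma(x)$ and $z'\in N_\Gamma(y)$.

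\subsection{Random orderings}

If $v_1,\ldots,v_n$ is a uniformly random ordering of $[n]$, then the edges $v_1v_2,v_3v_4,\ldots,v_{n-1}v_n$ form a uniformly random perfect matching.
We use the following standard consequence of Azuma's inequality (see, e.g.,~\cite{McD}).

\begin{lemma}\label{lem:azuma}
Let $X$ be a function of a uniformly random ordering of a finite set.
Suppose that $X$ depends only on the first $s$ entries, and changes by at most $c$ when any two entries are swapped.
Then $\PP[X\leq\EE[X]-t]\leq\nume^{-t^2/(2c^2s)}$ for all $t>0$.
\end{lemma}

\begin{proof}
Reveal the first $s$ entries in turn.
Given the first $j-1$ of them, swapping $a$ and $b$ is a bijection between the orderings with $j$-th entry $a$ and those with $j$-th entry $b$.
So the conditional expectations of $X$ form a martingale with $s$ increments, each at most $c$ in absolute value.
The stated bound is Azuma's inequality~\cite[Theorem~2.25]{JLR} for this martingale.
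\end{proof}

\section{Properties of a random perfect matching}\label{sect:aux}

The next lemma contains all the probability needed for Theorem~\ref{thm:matching}.
Its first part is a quantitative form of the observation of Mao, Yuan and Zhou~\cite{MYZ}.
The constant $\alpha=\sqrt2-1$ enters through the identity $(1-\alpha^2)/2=\alpha$.

\begin{lemma}\label{lem:random}
Let $\alpha\coloneqq\sqrt2-1$, let $m\leq n/2$ be an integer with $m=\omega(\sqrt n)$, and let $H$ be an $n$-vertex graph with $\delta(H)\geq\alpha n$.
Then $\Gamma\coloneqq H\cup G_{n,1}$ a.a.s.\ has the following properties.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item\label{it:ind} $\ind(\Gamma)\leq\alpha n+2m$.
\item\label{it:res} Some set $R$ of $2m$ vertices contains more than $n/m$ disjoint $(x,y)$-links for all $x,y\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generate $G=G_{n,1}$ from a random ordering $v_1,\ldots,v_n$.
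For $s\leq n/2$, let $X_s(x,y)$ count the indices $i\in[s]$ with $v_{2i-1}\in N_H(x)$ and $v_{2i}\in N_H(y)$.
Each index is counted with probability at least $\alpha(\alpha n-1)/(n-1)\geq\alpha^2-1/n$.
The count depends on $2s$ entries, and a swap changes it by at most~$2$.
Hence Lemma~\ref{lem:azuma} gives
\begin{equation}\label{eq:tail}
\PP[X_s(x,y)\leq\alpha^2s-1-t]\leq\nume^{-t^2/(16s)}\qquad\text{for all }t>0.
\end{equation}

For~\ref{it:ind}, call $x$ \emph{bad} if $N_H(x)$ contains at most $\alpha^2n/2-2m$ edges of $G$.
By~\eqref{eq:tail} with $y=x$, $s=n/2$ and $t=m$, this has probability at most $\nume^{-m^2/(8n)}=o(1)$.
By Markov's inequality, a.a.s.\ at most $\alpha n$ vertices are bad.
In that case, an independent set $I$ of $\Gamma$ with $|I|>\alpha n$ contains a vertex $x$ which is not bad.
Now $I$ avoids all edges of $G$ inside $N_H(x)$, and contains at most one vertex of every other edge of $G$.
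Thus
\[|I|\leq\frac n2-\frac{\alpha^2n}{2}+2m=\alpha n+2m.\]

For~\ref{it:res}, let $R\coloneqq\{v_1,\ldots,v_{2m}\}$, which contains $X_m(x,y)$ disjoint $(x,y)$-links.
Apply~\eqref{eq:tail} with $s=m$ and $t=\alpha^2m/2$.
With probability at least $1-n^2\nume^{-\alpha^4m/64}=1-o(1)$, all $x,y\in[n]$ satisfy $X_m(x,y)>\alpha^2m/2-1>n/m$.
\end{proof}

\section{Perturbing by a random perfect matching}\label{sect:matching}

The rest of the argument is deterministic.
We first recall the classical way to insert a vertex into a path or a cycle (compare~\cite{CE}).

\begin{lemma}\label{lem:insert}
Let $F$ be a path or a cycle in a graph $\Gamma$, and let $v\notin V(F)$ have more than $\ind(\Gamma)$ neighbours on $F$.
Then $\Gamma$ contains a path or a cycle, respectively, with vertex set $V(F)\cup\{v\}$.
\end{lemma}

\begin{proof}
Write $F=x_1\ldots x_r$, with $x_{r+1}\coloneqq x_1$ if $F$ is a cycle.
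If $F$ is a path and $v$ is adjacent to $x_r$, append~$v$.
Otherwise, each neighbour $x_i$ of $v$ on $F$ has a successor $x_{i+1}$.
There are more than $\ind(\Gamma)$ such successors, so two of them are adjacent, say $x_{i+1}$ and $x_{j+1}$ with $i<j$.
Replace the stretch $x_ix_{i+1}\ldots x_jx_{j+1}$ of $F$ by $x_i\,v\,x_jx_{j-1}\ldots x_{i+1}\,x_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:pancyclic}
Let $\Gamma$ be an $n$-vertex graph, and let $R$ be a set of $k\geq1$ of its vertices.
Suppose that $\delta(\Gamma)\geq\ind(\Gamma)+2k$ and that, for all $x,y\in V(\Gamma)$, the set $R$ contains more than $2n/k$ disjoint $(x,y)$-links.
Then $\Gamma$ is pancyclic.
\end{lemma}

\begin{proof}
Call a path $P$ \emph{light} if it has at most $2|P|/k$ vertices in $R$.
Any vertex outside $R$ forms a light path, and such a vertex exists because $n>2k$.
Let $P$ be a longest light path.
As $P$ has at most $2n/k$ vertices in~$R$,
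\begin{equation}\label{eq:free}
\text{for all $x,y\in V(\Gamma)$, some $(x,y)$-link inside $R$ is disjoint from $P$.}
\end{equation}

We claim that $W\coloneqq V(\Gamma)\setminus(V(P)\cup R)$ is empty.
Suppose it is not.
Each vertex of $W$ has at most $\ind(\Gamma)$ neighbours on $P$, since otherwise Lemma~\ref{lem:insert} gives a longer light path.
It also has at most $k$ neighbours in $R$, and therefore at least $k$ in $W$.
So we can greedily find a path $Q$ on $k$ vertices inside $W$.
By~\eqref{eq:free}, we can join an end of $P$ to an end of $Q$ through a link inside $R$.
This adds $k+2$ vertices to $P$, only two of which are in $R$.
The new path is thus light and longer than $P$, a contradiction.

For $3\leq\ell\leq|P|+2$, take a subpath of $P$ on $\ell-2$ vertices, with ends $x$ and $y$.
The link given by~\eqref{eq:free} closes it into a cycle of length $\ell$.
For $\ell=|P|+2$ this cycle misses only vertices of $R$, so each missing vertex has at least $\delta(\Gamma)-k>\ind(\Gamma)$ neighbours on it.
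Inserting these vertices one at a time by Lemma~\ref{lem:insert}, we obtain all the remaining lengths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Let $\alpha\coloneqq\sqrt2-1$ and $m\coloneqq\lfloor(\delta(H)-\alpha n)/6\rfloor$, so that $m=\omega(\sqrt n)$ and $m\leq n/6$.
A.a.s.\ the graph $\Gamma\coloneqq H\cup G_{n,1}$ has both properties in Lemma~\ref{lem:random}.
Then $\delta(\Gamma)\geq\alpha n+6m\geq\ind(\Gamma)+4m$, and Lemma~\ref{lem:pancyclic} applies with $k=2m$.
\end{proof}

\section{Perturbing by a random \texorpdfstring{$2$}{2}-factor}\label{sect:2factor}

We prove both parts of Theorem~\ref{thm:2factor} together.
Throughout this section, $\alpha$ and $H$ are as in that theorem, and $G$ is $G_{n,2}$ in part~\ref{it:two} and $G_{n,1}$ in part~\ref{it:one}.
The plan is to find a random ordering of the vertices which is nearly a path of $H\cup G$, and to repair its few defects by the rotation from the proof of Ore's theorem~\cite{Ore}.

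Let $M$ be a set of $\lfloor n/2\rfloor$ disjoint pairs in $[n]$.
An ordering $v_1,\ldots,v_n$ of $[n]$ is an \emph{$M$-ordering} if $\{v_{2i-1},v_{2i}\}\in M$ for all $i\leq n/2$.
A \emph{gap} of an ordering is a pair $v_iv_{i+1}$ which is not an edge of $H\cup G$.
The proof of the following lemma uses the familiar cycle count that also appears in~\cite{EG}, and a random relabelling as in~\cite{DK}.

\begin{lemma}\label{lem:ordering}
We can sample $G$ together with a set of pairs $M$ and an $M$-ordering so that, given $M$, the $M$-ordering is uniformly random, and a.a.s.\ it has $o(\alpha^2n)$ gaps.
\end{lemma}

\begin{proof}
The union of a fixed and a uniformly random perfect matching on $2N$ points consists of alternating cycles, where a shared edge counts as a cycle.
Reveal the random matching by following these cycles one after another.
When $2j$ points remain unmatched, exactly one of the $2j-1$ choices closes the current cycle.
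So the expected number of cycles is $\sum_{j=1}^N1/(2j-1)=O(\log N)$.

For part~\ref{it:two}, take $N=n$ and contract the edges of the fixed matching.
This is the configuration model: the resulting multigraph is simple with probability bounded away from zero, and conditionally on this it is distributed as $G_{n,2}$ (see~\cite[Section~9.1]{JLR}).
Hence $G_{n,2}$ has $O(\log n)$ cycles in expectation.
List its vertices cycle by cycle, following each cycle around.
Then apply an independent uniformly random permutation of $[n]$ to both the graph and the list.
The graph keeps its distribution, and the list becomes a uniformly random ordering, whose pairs $\{v_{2i-1},v_{2i}\}$ define $M$.
Gaps occur only between cycles.

For part~\ref{it:one}, add $o(\alpha^2n)$ pairs to the given matching of $H$ to obtain a perfect matching $M$ on $[n]$.
List the vertices along the alternating cycles of $M\cup G_{n,1}$, starting each cycle with a pair of $M$.
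Then apply to $G_{n,1}$ and the list an independent permutation, chosen uniformly among those preserving $M$.
Again the graph keeps its distribution, and the list becomes a uniformly random $M$-ordering.
Gaps occur only between cycles and at the added pairs.

In both cases the number of cycles is a.a.s.\ $o(\alpha^2n)$ by Markov's inequality, since $\alpha^2n=\omega(\log n)$.
\end{proof}

A sequence of distinct vertices of a graph is \emph{$\{x,y\}$-crossing} if somewhere in it a neighbour of $x$ is immediately followed by a neighbour of $y$, and somewhere a neighbour of $y$ is immediately followed by a neighbour of~$x$.
This property is preserved when the sequence is reversed.

\begin{lemma}\label{lem:crossing}
Fix $M$, let $v_1,\ldots,v_n$ be a uniformly random $M$-ordering, and let $h\coloneqq4\lfloor n/8\rfloor$.
A.a.s., for all $x,y\in[n]$, each of $v_1,\ldots,v_h$ and $v_{h+1},\ldots,v_n$ contains at least $\alpha^2n/500$ disjoint intervals which are $\{x,y\}$-crossing in $H$.
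\end{lemma}

\begin{proof}
Reversing the order of the pairs preserves the distribution, so it suffices to treat $v_1,\ldots,v_h$.
Let $U$ be the set of vertices covered by $M$.
Each vertex of $U$ comes after $v_h$ with probability at least $1/2$.
By Lemma~\ref{lem:azuma}, applied to the order of the pairs, with probability $1-n\nume^{-\Omega(\alpha^2n)}=1-o(1)$ every vertex has at least $\alpha n/4$ neighbours in $U\setminus\{v_1,\ldots,v_h\}$.

Fix $x$ and $y$, and reveal $v_1,\ldots,v_h$ four at a time.
If the number of earlier successes is even, a quadruple \emph{succeeds} when its second vertex is in $N_H(x)$ and its third is in $N_H(y)$.
If that number is odd, the roles of $x$ and $y$ are exchanged.
We also declare success if, before the quadruple is revealed, $x$ or $y$ has fewer than $\alpha n/4$ unrevealed neighbours in $U$.
By the first paragraph, a.a.s.\ this extra rule is not used for any $x$ and $y$.

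Given the past, the second vertex of a quadruple is uniform among the unrevealed vertices of $U$, and the third is then uniform among those in the other pairs.
So each quadruple succeeds with conditional probability at least $(\alpha/4)(\alpha/4-2/n)\geq\alpha^2/20$.
The number of successes therefore dominates a binomial variable with mean $(1-o(1))\alpha^2n/160$.
By Chernoff's bound~\cite[Theorem~2.1]{JLR}, it is at least $\alpha^2n/200$ with probability $1-\nume^{-\Omega(\alpha^2n)}=1-o(n^{-2})$.
A.a.s.\ this holds for all $x$ and $y$, and the intervals from the $(2j-1)$-th to the $2j$-th successful quadruple, for $j=1,2,\ldots$, are as required.
\end{proof}

\begin{lemma}\label{lem:ore}
Let $\Gamma$ be a graph, and let $C$ be a Hamilton cycle of the complete graph on $V(\Gamma)$ with at most $s$ edges outside $\Gamma$.
Suppose that, for all $x,y\in V(\Gamma)$, the cycle $C$ has at least $2s$ disjoint subpaths which are $\{x,y\}$-crossing in $\Gamma$.
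Then $\Gamma$ is Hamiltonian.
\end{lemma}

\begin{proof}
We use induction on $s$.
If $C\subseteq\Gamma$ we are done, so let $xy\in E(C)\setminus E(\Gamma)$.
Write $C-xy=u_1\ldots u_\ell$, with $u_1=x$ and $u_\ell=y$.
Some $\{x,y\}$-crossing subpath avoids the edge $xy$, so there is an $i$ with $u_i\in N_\Gamma(y)$ and $u_{i+1}\in N_\Gamma(x)$.
The cycle $u_1\ldots u_i\,u_\ell u_{\ell-1}\ldots u_{i+1}\,u_1$ arises from $C$ by replacing $xy$ and $u_iu_{i+1}$ with two edges of $\Gamma$.
It has at most $s-1$ edges outside $\Gamma$, and every pair of vertices keeps at least $2s-2$ of its crossing subpaths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2factor}]
Take the ordering $v_1,\ldots,v_n$ from Lemma~\ref{lem:ordering}.
A.a.s.\ it has $o(\alpha^2n)$ gaps and satisfies the conclusion of Lemma~\ref{lem:crossing}.
For $h\leq\ell\leq n$, apply Lemma~\ref{lem:ore} to the subgraph of $H\cup G$ induced by $\{v_1,\ldots,v_\ell\}$, with $C=v_1\ldots v_\ell v_1$.
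This gives a cycle of length $\ell$ on these vertices.

For $3\leq\ell<h$, take a path on $\ell-2$ vertices in the cycle of length $h$ just found, with ends $x$ and $y$.
One of the $\{x,y\}$-crossing intervals in $v_{h+1},\ldots,v_n$ has no gap.
It therefore contains an $(x,y)$-link of $H\cup G$, which closes the path into a cycle of length $\ell$.
\end{proof}

\section{Concluding remarks and an open problem}\label{sect:concl}

The example used in~\cite{EG} to show that $\alpha=\sqrt2-1$ is optimal also shows that $\omega(\sqrt n)$ cannot be replaced by $K\sqrt n$ in Theorem~\ref{thm:matching}, for any constant $K>0$.
Let $H$ be complete bipartite with parts $A$ and $B$, where $|A|=a\coloneqq\lceil\alpha n+K\sqrt n\rceil$, and let $G=G_{n,1}$.
A Hamilton cycle of $H\cup G$ has at least $n-2a$ edges inside~$B$.
Since $e_G(B)=n/2-a+e_G(A)$, it can exist only if
\[e_G(A)\geq n/2-a=\alpha^2n/2-K\sqrt n+O(1).\]
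Let $p_j\coloneqq\PP[e_G(A)=j]$.
Counting matchings shows that $p_j$ is proportional to $1/(4^jj!\,(a-2j)!\,(n/2-a+j)!)$.
Hence, for any constant $L$ and all $j$ with $|j-\alpha^2n/2|\leq L\sqrt n$,
\[\frac{p_{j+1}}{p_j}=\frac{(a-2j)(a-2j-1)}{4(j+1)(n/2-a+j+1)}=1+O(n^{-1/2}).\]
So the values $p_j$ in this window are within a constant factor of each other.
As $\EE[e_G(A)]=\alpha^2n/2+O(\sqrt n)$, Lemma~\ref{lem:azuma} applied to $\pm e_G(A)$ shows that they sum to at least $1/2$ when $L>K+1$ is large enough.
A constant proportion of the window lies below $n/2-a$, so $H\cup G$ is non-Hamiltonian with probability bounded away from zero.

The proof of Theorem~\ref{thm:matching} also applies to a uniformly random $K_r$-factor, obtained by cutting a random ordering into blocks of a fixed size $r$.
Let $\alpha$ be the positive root of $x^r+rx-1$.
In Lemma~\ref{lem:random}, with $m\leq n/r$, count the blocks inside $N_H(x)$ instead of the edges; this bounds the independence number by $(1-\alpha^r)n/r+2m=\alpha n+2m$.
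Let $R$ consist of the first two vertices of each of the first $m$ blocks.
Lemma~\ref{lem:pancyclic} then shows that minimum degree $\alpha n+\omega(\sqrt n)$ a.a.s.\ gives pancyclicity.
This threshold was conjectured for Hamiltonicity in~\cite{EG} and first established in~\cite{MYZ}.

As in~\cite{EG}, the argument is algorithmic.
Given $R$, the proof of Lemma~\ref{lem:pancyclic} lengthens a light path at most $n$ times, each time in polynomial time, and then constructs cycles of all lengths explicitly.
For $R$ one can take the vertices of $m$ randomly chosen edges of the matching.

Finally, comparing Theorem~\ref{thm:2factor} with the result of Dragani\'c and Keevash~\cite{DK} suggests the following.

\begin{question}
Fix $\epsilon>0$.
Does $\delta(H)\geq(1+\epsilon)\sqrt{n\log n/2}$ imply that $H\cup G_{n,2}$ is a.a.s.\ pancyclic?
\end{question}

\end{document}
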